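\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\tor}{\operatorname{Tor}}

\begin{document}

\title[Tolerance complexes and symbolic powers]{Tolerance complexes and symbolic powers via polarization and Alexander duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

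\begin{abstract}
Kim and Lew conjectured that the Leray number of the $t$-tolerance complex of a $d$-Leray complex is less than the Erd\H{o}s--Gallai number $\eta(d+1,t+1)$. We bound this Leray number in terms of $d$ and $t$ alone, prove the conjecture for $t=1$ and every $d$, and prove it asymptotically in $t$ for every $d\ge 2$. The same bounds hold for the regularity of symbolic powers of squarefree monomial ideals. Polarization and Alexander duality reduce the problem to counting vertices in a sequence of minimum covers, and this count also determines the asymptotics of $\eta(r,t)$ for every fixed $r\ge 3$.
\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

The aim of this paper is to study a problem of Kim and Lew \cite{KL} in topological combinatorics. Fix a field $\Bbbk$. A simplicial complex $K$ on a finite set $V$ is \emph{$d$-Leray} if its induced subcomplexes have no reduced homology over $\Bbbk$ in dimensions $d$ and higher. The least such $d$ is the \emph{Leray number} $L(K)$. The \emph{$t$-tolerance complex} of $K$ is
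\[ \T_t(K)=\{F\cup B : F\in K,\ B\subseteq V,\ |B|\le t\}. \]
If $K$ is the nerve of a family of sets, then $\T_t(K)$ records the subfamilies that have a common point after at most $t$ members are discarded. We ask how large $L(\T_t(K))$ can be when $K$ is $d$-Leray.

The question has its roots in extremal set theory. An $r$-uniform hypergraph without isolated vertices is \emph{$t$-critical} if its covering number is $t$ and deleting any edge lowers that number. Let $\eta(r,t)$ be the largest number of vertices of such a hypergraph. Erd\H{o}s and Gallai \cite{EG} introduced the problem of finding $\eta(r,t)$ in 1961, and they proved that
\begin{equation}\label{e.eg}
\eta(2,t)=2t \qquad\text{and}\qquad \eta(r,2)=\left\lfloor (r+2)^2/4\right\rfloor.
\end{equation}
For fixed $r$, Gy\'arf\'as, Lehel, and Tuza \cite{GLT} found the order of magnitude $t^{r-1}$, and Tuza \cite{Tuza} determined $\eta(r,t)$ up to a factor $2+o(1)$. For $r=3$, K\'ezdy and Lehel \cite{KezdyLehel} proved that $\eta(3,t)=t^2/2+O(t^{5/3})$, an asymptotic form of a conjecture of Szemer\'edi and Petruska \cite{SP}.

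Montejano and Oliveros \cite{MO} used these numbers to prove a tolerant Helly theorem. In the present language, their argument shows that if $K$ is $d$-Leray, then the minimal nonfaces of $\T_t(K)$ have at most $\eta(d+1,t+1)$ vertices. Kim and Lew proposed that the same number controls all the homology.

\begin{conjecture}[\cite{KL}] \label{c.kl}
If $K$ is $d$-Leray, then $L(\T_t(K))\le \eta(d+1,t+1)-1$.
\end{conjecture}

They proved this for $d=1$. Under the stronger hypothesis that $K$ is $d$-collapsible, they proved it for $(d,t)=(2,1)$ and gave a general bound, which is $d^2+2d$ for $t=1$ and is exponential in $t$ for $d\ge 2$. To our knowledge, no bound depending only on $d$ and $t$ was known for $d$-Leray complexes with $d\ge2$.

There is a parallel question in algebra. If $I=P_1\cap\dots\cap P_n$ is the minimal prime decomposition of a squarefree monomial ideal, its symbolic powers are
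\[ I^{(t+1)}=P_1^{t+1}\cap\dots\cap P_n^{t+1}. \]
When $I$ is the Stanley--Reisner ideal of $K$, the squarefree monomials of $I^{(t+1)}$ are the nonfaces of $\T_t(K)$. For a fixed $I$, the regularity of $I^{(t+1)}$ has a linear bound in $t$ whose coefficients depend on $I$; see \cite{HHT,HT}. We want a bound that depends only on $\reg I$ and $t$. For edge ideals of regularity two, which by Fr\"oberg's theorem \cite{Froberg} come from complements of chordal graphs, one has $\reg I^{(t+1)}=2t+2$. This follows from \cite{HHZ} and the recent proofs of Minh's conjecture \cite{CRS,CH}; see also \cite{AN}.

For $d,t\ge1$, let $\lambda(d,t)$ be the supremum of $L(\T_t(K))$ over all $d$-Leray complexes. Let $\rho(d,t)$ be the supremum of $\reg I^{(t+1)}$ over all squarefree monomial ideals with $\reg I\le d+1$, in any number of variables. Our main result is Theorem~\ref{t.main}:

\begin{maintheorem}
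Let $d,t\ge 1$.
\begin{enumerate}[(i)]
\item $\lambda(d,t)+1\le\rho(d,t)\le (d+1)\binom{t+d+1}{d+1}$.
\item $\lambda(d,1)+1=\rho(d,1)=\eta(d+1,2)=\lfloor (d+3)^2/4\rfloor$.
\item For fixed $d\ge2$ and $t\to\infty$, each of $\lambda(d,t)$, $\rho(d,t)$, and $\eta(d+1,t+1)$ equals
\[ \frac{t^d}{d!}+O\big(t^{d-1/2}\big). \]
\end{enumerate}
\end{maintheorem}

Part (i) settles the question of boundedness. Part (ii) is Conjecture~\ref{c.kl} for $t=1$, and part (iii) is the conjecture up to a factor $1+O(t^{-1/2})$. We do not prove the exact inequality of Conjecture~\ref{c.kl} when $d$ and $t$ are both at least two. The statement about $\eta$ in (iii) improves the error term of \cite{KezdyLehel} for $3$-uniform hypergraphs. For larger uniformity, we know of no earlier determination of the leading coefficient.

Francisco \cite{Francisco} studied intersections of powers of height two primes by polarizing them and taking the Alexander dual. The dual is described by inequalities among the indices of the new variables, and this turns a homological question into an elementary one. Our argument, in arbitrary height, begins with the same two operations:
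\begin{itemize}
\item Polarize $I^{(t+1)}$, obtaining a squarefree ideal $J$.
\item Observe that the Alexander dual of $J$ is a sum of copies of $I^{\vee}$, so that $J$ is an intersection of copies of $I$.
\item Resolve these copies one at a time, letting a minimum cover of a hypergraph on the polarized variables select the next copy.
\item Bound the resulting degrees by an inequality for systems of pairs of sets.
\end{itemize}
For $t=1$ we obtain the exact value by resolving several copies at once.

Section~\ref{s.prelim} collects the background. Section~\ref{s.reform} reduces the problem to a question about hypergraphs. In Section~\ref{s.bounds} we give the lower bounds and the general upper bound, and we treat $t=1$. Section~\ref{s.final} contains the asymptotic estimate and the proof of the main theorem.

\section{Preliminaries on hypergraphs, polarization, and resolutions} \label{s.prelim}

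Throughout, $d$ and $t$ are positive integers, and $r=d+1$. We write $S=\Bbbk[x_v:v\in V]$ and $x^N=\prod_{v\in N}x_v$ for $N\subseteq V$.

\subsection{Some hypergraph terminology}

All hypergraphs are finite and have nonempty edges. The \textbf{rank} of a hypergraph $H$ is the largest size of an edge. For a set $U$ of vertices, $H[U]$ is the hypergraph on $U$ formed by the edges contained in $U$. A \textbf{cover} is a set of vertices meeting every edge, and $\tau(H)$ is the least size of a cover. A cover of that size is \textbf{minimum}. A \textbf{matching} is a set of pairwise disjoint edges. It is \textbf{maximal} if no edge can be added to it, in which case its union is a cover.

We use the skew form of Bollob\'as's inequality, due to Frankl \cite{Frankl}.

\begin{theorem} \label{t.skew}
Let $A_1,\dots,A_n$ be sets of size at most $j$, and let $B_1,\dots,B_n$ be sets of size at most $t$. Suppose that $A_p\cap B_p=\emptyset$ for all $p$, and $A_p\cap B_q\ne\emptyset$ for all $p<q$. Then $n\le\binom{t+j}{j}$.
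\end{theorem}

\subsection{Polarization and Alexander duality}

The polarization of a monomial ideal is obtained by replacing each power $x_v^e$ in a minimal generator by $x_{v,1}x_{v,2}\cdots x_{v,e}$. The following facts are standard; see \cite{Faridi} and \cite[Section 2.2]{Francisco}.

\begin{lemma} \label{l.polar}
Polarization preserves graded Betti numbers and commutes with intersections. The polarization of $(x_v:v\in C)^{t+1}$ is the intersection of the primes $(x_{v,h_v+1}:v\in C)$, where $h_v\ge0$ and $\sum_{v\in C}h_v\le t$.
\end{lemma}

If a squarefree monomial ideal $I$ is the intersection of the primes $(x_v:v\in C)$, with $C$ running through some family, then its \textbf{Alexander dual} $I^\vee$ is generated by the corresponding monomials $x^C$. We have $I^{\vee\vee}=I$, and duality exchanges sums with intersections.

\subsection{Regularity and a product of resolutions}

For a finitely generated $\N^V$-graded module $M$, the regularity is
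\[ \reg M=\max\{|a|-i:\beta_{i,a}(M)\ne0\}, \]
with $\reg 0=-\infty$. If $I$ is a squarefree monomial ideal and $\beta_{i,a}(I)\neq0$, then $a$ is the indicator vector of a set $N$ with $x^N\in I$, and we write $\beta_{i,N}(I)$. If the Stanley--Reisner ideal $I_K$ is nonzero, then Hochster's formula gives
\begin{equation}\label{e.hochster}
\reg I_K=L(K)+1;
\end{equation}
see \cite{KM}. The next lemma follows from the long exact sequence of $\tor$.

\begin{lemma} \label{l.exact}
Let all modules below be finitely generated and graded.
\begin{enumerate}[(i)]
\item If $0\to M_n\to\dots\to M_0\to M\to0$ is exact, then $\reg M\le\max_i(\reg M_i-i)$.
\item If $0\to M\to M^0\to\dots\to M^n\to0$ is exact, then $\reg M\le\max_i(\reg M^i+i)$.
\end{enumerate}
\end{lemma}

For multigraded modules $M$ and $M'$, define a multigraded module $M\odot M'$ by
\[ (M\odot M')_a=M_a\otimes_\Bbbk M'_a,\qquad x_v(f\otimes f')=x_vf\otimes x_vf'. \]
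For complexes we take the total complex. On free resolutions, this is the product that Herzog \cite{Herzog} used to prove and extend the inequalities of Kalai and Meshulam \cite{KM}.

\begin{lemma} \label{l.product}
The product $\odot$ has the following properties.
\begin{enumerate}[(i)]
\item It is exact in each argument, and $H(F\odot G)\cong H(F)\odot H(G)$ for bounded complexes $F$ and $G$.
\item For monomial ideals, $Q\odot Q'\cong Q\cap Q'$. If $Q_1,Q_2\subseteq Q$ are monomial ideals, then $(Q/Q_1)\odot(Q/Q_2)\cong Q/(Q_1+Q_2)$.
\item $S(-a)\odot S(-a')\cong S(-\max(a,a'))$, with the maximum taken coordinatewise.
\end{enumerate}
\end{lemma}

\begin{proof}
In each multidegree, (i) is the K\"unneth formula for vector spaces. For (ii), compare monomial bases. Part (iii) is the case of principal ideals.
\end{proof}

\section{A combinatorial reformulation} \label{s.reform}

In this section $I\subset S$ is a nonzero proper squarefree monomial ideal with $\reg I\le r$. Let $X=V\times\{1,\dots,t+1\}$, and let $J$ be the polarization of $I^{(t+1)}$, viewed in the polynomial ring with variables indexed by $X$. We first explain why it is enough to study $J$.

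\begin{proposition} \label{p.tolerance}
If $I=I_K$, then $L(\T_t(K))+1\le\reg J=\reg I^{(t+1)}$.
\end{proposition}

\begin{proof}
A set $U\subseteq V$ is a nonface of $\T_t(K)$ if and only if $|U\setminus F|\ge t+1$ for every facet $F$ of $K$. This says that $x^U\in I^{(t+1)}$, or equivalently that $\prod_{v\in U}x_{v,1}\in J$. So $\T_t(K)$ is the subcomplex induced on $V\times\{1\}$ in the Stanley--Reisner complex of $J$. Now apply \eqref{e.hochster} and Lemma~\ref{l.polar}.
\end{proof}

For $\hh\in\N^V$ with $|\hh|\le t$, let $I_\hh$ be the ideal obtained from $I$ by renaming each $x_v$ as $x_{v,h_v+1}$. For $N\subseteq V$, put
\[ N_\hh=\{(v,h_v+1):v\in N\}. \]
The minimal free resolution of $I_\hh$ is that of $I$, with each multidegree $N$ replaced by $N_\hh$.

\begin{lemma} \label{l.copies}
We have $J^\vee=\sum_{|\hh|\le t}(I_\hh)^\vee$, and therefore $J=\bigcap_{|\hh|\le t}I_\hh$.
\end{lemma}

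\begin{proof}
By Lemma~\ref{l.polar}, $J^\vee$ is generated by the monomials $x^{C_\hh}$, where $x^C$ is a minimal generator of $I^\vee$ and $|\hh|\le t$. Those with a given $\hh$ generate $(I_\hh)^\vee$. Dualizing gives the second formula.
\end{proof}

\begin{example} \label{e.tetra}
Let $I=\bigcap_{1\le u<v\le4}(x_u,x_v)$ and $t=1$. Then $I^{(2)}$ defines the tetrahedral curve with exponent vector $(2,2,2,2,2,2)$, and $J^\vee$ is the edge ideal of the graph attached to that curve in \cite{Francisco}. This graph has 18 edges. Lemma~\ref{l.copies} writes it as a union of five complete graphs on four vertices.
\end{example}

Using every copy of $I$ would give a bound that grows with $|V|$. The next definition describes a way of choosing only a few of them.

\begin{definition} \label{d.run}
Let $H$ be a hypergraph of rank at most $r$. Let $N_1,\dots,N_n$ and $B_1,\dots,B_n$ be sets of vertices, and put $U_0=\emptyset$ and $U_p=N_1\cup\dots\cup N_p$. Let $\M_1\subseteq\dots\subseteq\M_n$ be matchings, and let $D_p$ be the union of the edges of $\M_p$. These data form a \textbf{$t$-run} if, for every $p$:
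\begin{enumerate}[(a)]
\item $\M_p$ is a maximal matching of $H[U_{p-1}]$;
\item $B_p$ is a minimum cover of $H[U_{p-1}]$, it has as few vertices outside $D_p$ as any minimum cover, and $|B_p|\le t$;
\item $N_p$ contains an edge of $H$ and is disjoint from $B_p$.
\end{enumerate}
The \textbf{weight} of the run is
\[ |U_n|-\sum_{p=1}^n\max(0,|N_p|-r). \]
We write $w(d,t)$ for the supremum of the weights of all $t$-runs in all hypergraphs of rank at most $r=d+1$.
\end{definition}

Conditions (b) and (c) force $N_p\not\subseteq U_{p-1}$, so the sets $U_p$ increase strictly. The matchings serve only to break ties among minimum covers, which will matter in Section~\ref{s.final}.

\begin{proposition} \label{p.reduction}
We have $\reg I^{(t+1)}\le w(d,t)$.
\end{proposition}

\begin{proof}
Let $H$ be the hypergraph on $X$ whose edges are the sets $\{(v,i_v):v\in E\}$, where $x^E$ is a minimal generator of $I$ and the indices $i_v$ are arbitrary. Its rank is at most $r$. Call $U\subseteq X$ \emph{initial} if $(v,i)\in U$ implies $(v,i')\in U$ for $1\le i'\le i$. For an initial set $U$, put $J_U=J\cap(x^U)$. There are two cases.

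First suppose that $\tau(H[U])>t$. Given $\hh$ with $|\hh|\le t$, the set $\{(v,i)\in U:i\le h_v\}$ has at most $t$ elements, so it misses some edge $\{(v,i_v):v\in E\}$ of $H[U]$. Then $i_v\ge h_v+1$ for all $v\in E$. As $U$ is initial, $E_\hh\subseteq U$, and so $x^U\in I_\hh$. Lemma~\ref{l.copies} gives $x^U\in J$. Hence $J_U=(x^U)$, and
\begin{equation}\label{e.stop}
\reg J_U=|U|.
\end{equation}

Now suppose that $\tau(H[U])\le t$, and let $B$ be any minimum cover of $H[U]$. If $(v,i)\in B$, then some edge of $H[U]$ meets $B$ only in $(v,i)$. Replacing $(v,i)$ in that edge by any $(v,i')\in U$ gives another edge, so $(v,i')\in B$. Thus, for each $v$, the set $B$ contains either all or none of the elements of $U$ over $v$. Let $h_v$ be the number of elements of $B$ over $v$, so that $|\hh|\le t$. For every $N\subseteq V$, the set $N_\hh$ is then disjoint from $B$, and $U\cup N_\hh$ is initial.

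Let $F$ be the minimal free resolution of $I_\hh$. By Lemma~\ref{l.product}, the complex $J_U\odot F$ resolves $J_U\cap I_\hh$, which equals $J_U$ by Lemma~\ref{l.copies}. Its $i$th term is a direct sum of ideals $J_{U\cup N_\hh}$ with $\beta_{i,N}(I)\ne0$. By Lemma~\ref{l.exact}(i), there are $i$ and $N$ with $\beta_{i,N}(I)\ne0$ and
\begin{equation}\label{e.step}
\reg J_U\le\reg J_{U\cup N_\hh}-i\le\reg J_{U\cup N_\hh}-\max(0,|N_\hh|-r).
\end{equation}
The second inequality holds because $|N|-i\le\reg I\le r$. Since $x^N\in I$, the set $N_\hh$ contains an edge of $H$.

Start with $U_0=\emptyset$, for which $J_{U_0}=J$. As long as $\tau(H[U_{p-1}])\le t$, extend the previous matching to a maximal matching $\M_p$ of $H[U_{p-1}]$, and choose $B_p$ as in Definition~\ref{d.run}(b). Let $N_p$ be the set $N_\hh$ that \eqref{e.step} provides for $U=U_{p-1}$ and $B=B_p$. This produces a $t$-run, and the process stops because the $U_p$ increase strictly. Adding the inequalities \eqref{e.step} and using \eqref{e.stop} at the end, we see that $\reg J$ is at most the weight of this run.
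\end{proof}

The Erd\H{o}s--Gallai numbers obey the same bound.

\begin{proposition} \label{p.eta}
We have $\eta(d+1,t+1)\le w(d,t)$.
\end{proposition}

\begin{proof}
Let $H$ be $r$-uniform and $(t+1)$-critical. As long as $\tau(H[U_{p-1}])\le t$, choose $\M_p$ and $B_p$ as above, and let $N_p$ be an edge of $H$ missing $B_p$. At the end, $\tau(H[U_n])=t+1$. By criticality, $U_n$ contains every edge, and hence every vertex. Since every $N_p$ has size $r$, the weight of the run is $|U_n|$.
\end{proof}

\section{General bounds and tolerance one} \label{s.bounds}

Finiteness now follows quickly.

\begin{proposition} \label{p.crude}
We have $w(d,t)\le r\binom{t+r}{r}$.
\end{proposition}

\begin{proof}
In a $t$-run, choose an edge $A_p\subseteq N_p$ for each $p$. It misses $B_p$ and meets $B_q$ for all $q>p$. So $n\le\binom{t+r}{r}$ by Theorem~\ref{t.skew}. The $p$th step adds at most $|N_p|-\max(0,|N_p|-r)\le r$ to the weight.
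\end{proof}

For the lower bounds we take a classical family of critical hypergraphs (see \cite{EG,GLT}) and add generators to keep the regularity small.

\begin{proposition} \label{p.lower}
For $1\le j\le d$, both $\lambda(d,t)+1$ and $\eta(d+1,t+1)$ are at least
\[ (r-j)\binom{t+j}{j}+t+j. \]
\end{proposition}

\begin{proof}
Let $|Z|=t+j$. For each $j$-subset $A\subset Z$, let $Y_A$ be a set of $r-j$ new vertices, with the sets $Y_A$ pairwise disjoint. Let $V$ be the union of $Z$ and the $Y_A$. The displayed number is $|V|$.

The $r$-uniform hypergraph with edges $A\cup Y_A$ has a minimum cover inside $Z$, so its covering number is $t+1$. The $t$-set $Z\setminus A$ meets every edge except $A\cup Y_A$. Hence the hypergraph is $(t+1)$-critical.

Let $I_0$ be generated by the squarefree monomials of degree $j+1$ on $Z$. This ideal has a linear resolution. Adjoin the monomials $x^{A\cup Y_A}$ one at a time, and call the final ideal $I_K$. At each step, the colon of the current ideal by the new generator is $(x_z:z\in Z\setminus A)$. Indeed, $x_zx^A\in I_0$ for $z\in Z\setminus A$, and every other generator involves such a variable. Mapping cones now give $\reg I_K\le r$, so $K$ is $d$-Leray.

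A set meeting all minimal nonfaces of $K$ has at least $t+1$ elements. The sets $(Z\setminus A)\cup\{y\}$ with $y\in Y_A$ meet all of them and have exactly $t+1$ elements, and every vertex lies in one of these sets. Thus $V\notin\T_t(K)$, while $V\setminus\{v\}\in\T_t(K)$ for every $v$. So $\T_t(K)$ is the boundary of a simplex, and its Leray number is $|V|-1$.
\end{proof}

For $t=1$, the best of these lower bounds is the exact value. To prove this we need an estimate for certain quotients of colon ideals.

\begin{lemma} \label{l.retract}
Let $I\subset S$ be a squarefree monomial ideal with $\reg I\le r$. Let $Z\subseteq V$ have $m\ge1$ elements, and let $R=\Bbbk[x_v:v\notin Z]$. For $A\subseteq Z$, put $Q_A=(I:x^A)\cap R$. Then the $R$-module
\[ M_Z=Q_Z\Big/\sum_{z\in Z}Q_{Z\setminus\{z\}} \]
has regularity at most $m(r-m)$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal multigraded free resolution of $I$. For $A\subseteq Z$, let $F^A$ be the part of $F$ whose degree in the variables indexed by $Z$ is the indicator vector of $A$. This is a free resolution of $Q_A$ over $R$. It has one basis element, of multidegree $N\setminus Z$, for each basis element of $F$ whose multidegree $N$ satisfies $N\cap Z\subseteq A$.

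Multiplication by $x_z$ identifies $F^{Z\setminus\{z\}}$ with the subcomplex of $F^Z$ spanned by the basis elements with $z\notin N$. On homology it induces the inclusion $Q_{Z\setminus\{z\}}\subseteq Q_Z$. Therefore
\[ G_z=F^Z/x_zF^{Z\setminus\{z\}} \]
is a free resolution of $Q_Z/Q_{Z\setminus\{z\}}$. Each $G_z$ maps onto
\[ E=F^Z\Big/\sum_{z\in Z}x_zF^{Z\setminus\{z\}}. \]
This is a complex of free $R$-modules with $H_0(E)=M_Z$, although it may have higher homology. Its basis elements come from multidegrees $N\supseteq Z$, so those of $E_i$ have degree $|N|-m\le r-m+i$.

Now take products over $R$. By Lemma~\ref{l.product}, $G=\bigodot_{z\in Z}G_z$ is a free resolution of $M_Z$. The $m$-fold product $E^{\odot m}$ is a complex of free modules with $H_0(E^{\odot m})=M_Z^{\odot m}=M_Z$. Its $i$th term is generated in degrees at most $m(r-m)+i$.

The maps $G_z\to E$ give a chain map $G\to E^{\odot m}$ inducing the identity of $M_Z$. Since $E^{\odot m}$ is free and $G$ is a resolution, the identity of $M_Z$ also lifts to a chain map $E^{\odot m}\to G$. The composite $G\to E^{\odot m}\to G$ is homotopic to the identity. Hence $\tor_i^R(M_Z,\Bbbk)$ is a direct summand of $H_i(E^{\odot m}\otimes_R\Bbbk)$, and it vanishes in degrees above $m(r-m)+i$.
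\end{proof}

\begin{proposition} \label{p.square}
If $I$ is a squarefree monomial ideal with $\reg I\le r$, then
\[ \reg I^{(2)}\le\left\lfloor(r+2)^2/4\right\rfloor. \]
\end{proposition}

\begin{proof}
Let $I_v\subseteq I$ be obtained by replacing $x_v$ with $x_v^2$ in the generators of $I$. A monomial $f\in I$ lies outside $I_v$ if and only if $x_v$ divides $f$ and $f/x_v\notin I$. In that case $x_v^2$ does not divide $f$. A monomial $f\in I$ lies in $I^{(2)}$ if and only if $f/x_v\in I$ for every $x_v$ dividing $f$. Thus $I^{(2)}=\bigcap_vI_v$, which is Lemma~\ref{l.copies} for $t=1$ in the original variables.

For $Z\subseteq V$, put $C_Z=I/\sum_{z\in Z}I_z$. The natural surjections, with alternating signs, form a complex
\begin{equation}\label{e.mv}
0\to I^{(2)}\to C_\emptyset\to\bigoplus_{|Z|=1}C_Z\to\bigoplus_{|Z|=2}C_Z\to\cdots.
\end{equation}
In the multidegree of a monomial $f\in I$, the terms $C_Z$ form the augmented cochain complex of the simplex on $\{v:f\notin I_v\}$. That complex is exact unless this set is empty, which happens exactly when $f\in I^{(2)}$. So \eqref{e.mv} is exact.

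Let $|Z|=m\ge1$. In the notation of Lemma~\ref{l.retract}, a basis of $C_Z$ is given by the monomials $x^Zg$ with $g\in Q_Z$ and $g\notin Q_{Z\setminus\{z\}}$ for all $z\in Z$. Hence $C_Z\cong M_Z(-m)$, with the variables indexed by $Z$ acting as zero. Such a module has the same regularity over $S$ as over $R$. Therefore
\[ \reg C_Z+m\le m(r-m+2)\le(r+2)^2/4. \]
Also $\reg C_\emptyset\le r\le(r+2)^2/4$. Lemma~\ref{l.exact}(ii) finishes the proof.
\end{proof}

\section{Large tolerance} \label{s.final}

For fixed $d$, the bound in Proposition~\ref{p.crude} has order $t^{d+1}$, while the lower bound has order $t^d$. To close the gap, we count sets of size $d$ in place of edges. A single cover $B_p$ may then be responsible for many sets, so we need a version of Theorem~\ref{t.skew} in which each $A_p$ is replaced by a family. Throughout this section, $d\ge2$ and
\[ s=2d^4\left\lceil\sqrt{d(t+1)}\,\right\rceil. \]

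The first lemma uses the greedy construction of harmonious colorings; compare Lee and Mitchem \cite{LM}.

\begin{lemma} \label{l.color}
Let $\F$ be a family of at most $t+1$ distinct $d$-sets, with no vertex in more than $d+1$ of them. Then the vertices can be colored with $s$ colors so that each member of $\F$ receives $d$ different colors, and no two members receive the same set of colors.
\end{lemma}

\begin{proof}
Join two vertices if they lie in a common member of $\F$. This graph has at most $q^2$ vertices, where $q=\lceil\sqrt{d(t+1)}\,\rceil$, and its degrees are at most $\Delta=d^2-1$. We color the vertices one at a time, maintaining three conditions: no color is used more than $q$ times, vertices at distance one or two have different colors, and no pair of colors occurs on two edges.

When coloring $v$, it suffices to avoid the following colors:
\begin{itemize}
\item the fewer than $q$ colors already used $q$ times;
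\item the at most $\Delta^2$ colors used within distance two of $v$;
\item the at most $q\Delta^2$ colors used on neighbors of vertices that have the same color as a neighbor of $v$.
\end{itemize}
Fewer than $(2\Delta^2+1)q\le s$ colors are excluded, so the coloring can be completed. If two members of $\F$ receive the same set of colors, then they contain the same edges of the graph. Since $d\ge2$, they are equal.
\end{proof}

The next proof adapts the general position argument that goes back to Lov\'asz \cite{Lovasz} and Frankl \cite{Frankl}. We use $s$ extra dimensions to separate the members of each family.

\begin{lemma} \label{l.block}
Let $B_1,\dots,B_n$ be sets of size at most $t$. For each $p$, let $\F_p$ be a family of at most $t+1$ distinct sets of size at most $d$, with no vertex in more than $d+1$ of them. Suppose that each member of $\F_p$ misses $B_p$ and meets $B_q$ for all $q>p$. Then
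\[ \sum_{p=1}^n|\F_p|\le\binom{t+s+d}{d}. \]
\end{lemma}

\begin{proof}
By adding new vertices, each used once, we may assume that all members have size exactly $d$. Assign to each vertex $v$ a general polynomial $\ell_v$ of degree one, not necessarily homogeneous, in $\mathbb{C}[z_1,\dots,z_{t+s}]$. Put $f_A=\prod_{v\in A}\ell_v$ and $\mathfrak b_p=(\ell_v:v\in B_p)$.

We claim that, for each $p$, the polynomials $f_A$ with $A\in\F_p$ are linearly independent modulo $\mathfrak b_p$. Consider the open set of assignments for which the $\ell_v$ with $v\in B_p$ have independent linear parts. There, the elements of $\mathfrak b_p$ of degree at most $d$ form a space of constant dimension, spanned by the products $\ell_vg$ with $v\in B_p$ and $\deg g<d$. The claim is thus a maximal rank condition, which is open, and we need only one assignment satisfying it. Send the vertices of $B_p$ to distinct variables among $z_1,\dots,z_t$. Color the vertices of $\F_p$ by Lemma~\ref{l.color}, and send a vertex of color $c$ to $z_{t+c}$. The $f_A$ become distinct monomials in $z_{t+1},\dots,z_{t+s}$, which proves the claim.

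Suppose that there is a nontrivial linear relation among the $f_A$, indexed by all pairs $(p,A)$ with $A\in\F_p$. Let $q$ be the largest index that occurs with a nonzero coefficient. All terms with $p<q$ lie in $\mathfrak b_q$, so reducing modulo $\mathfrak b_q$ contradicts the claim. Hence these polynomials are linearly independent. They lie in the space of polynomials of degree at most $d$, whose dimension is $\binom{t+s+d}{d}$.
\end{proof}

We obtain the families by trying to exchange part of a minimum cover for other vertices. Exchanges of this kind appear in \cite{GLT}. The tie-breaking rule of Definition~\ref{d.run} provides one more set than minimality alone would give.

\begin{lemma} \label{l.exchange}
In a $t$-run, let $Y$ be a nonempty subset of $B_p\setminus D_p$, and put
\[ \LL=\{E\setminus Y: E\text{ is an edge of }H[U_{p-1}]\text{ with }E\cap B_p\subseteq Y\}. \]
Then the members of $\LL$ have size at most $d$ and miss $B_p$. Moreover, $\LL$ contains $|Y|+1$ distinct sets with no vertex in more than $d+1$ of them.
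\end{lemma}

\begin{proof}
Every edge of $H[U_{p-1}]$ meets $B_p$, which gives the first assertion. Every such edge also meets $D_p$, and $D_p\cap Y=\emptyset$. So every member of $\LL$ meets $D_p$.

If a set $Y'$ meets every member of $\LL$, then $(B_p\setminus Y)\cup Y'$ meets every edge of $H[U_{p-1}]$. The choice of $B_p$ therefore implies:
\begin{enumerate}[(1)]
\item every set of fewer than $|Y|$ vertices misses some member of $\LL$;
\item every subset of $D_p$ with at most $|Y|$ vertices misses some member of $\LL$.
\end{enumerate}

Suppose that we have selected $i<|Y|$ distinct members of $\LL$, with no vertex in more than $d$ of them. Call a vertex \emph{full} if it lies in exactly $d$ of them. Since the selected sets have size at most $d$, any $k$ full vertices together meet at least $k$ selected sets. By Hall's theorem, the full vertices can be matched to distinct selected sets containing them. Let $Y'$ consist of the full vertices and one vertex from each unmatched selected set. Then $|Y'|\le i$, so by (1) some member of $\LL$ misses $Y'$. This member differs from all the selected sets and contains no full vertex, and we select it.

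In this way we reach $|Y|$ sets with no vertex in more than $d$ of them. Choose a vertex of $D_p$ in each. By (2), some member of $\LL$ misses all the chosen vertices, and it is the last set we need.
\end{proof}

\begin{proposition} \label{p.sharp}
For $d\ge2$, we have
\[ w(d,t)\le\binom{t+s+d}{d}+\binom{t+d}{d-1}+rt. \]
\end{proposition}

\begin{proof}
Fix a $t$-run of weight $w$. Put $W=B_1\cup\dots\cup B_n$ and $A_p=N_p\cap W$. The set $A_p$ misses $B_p$. It meets $B_q$ for $q>p$, because $N_p$ contains an edge of $H[U_{q-1}]$. Let $n_j$ be the number of indices $p$ with $|A_p|\le j$. Theorem~\ref{t.skew} gives $n_j\le\binom{t+j}{j}$, and hence
\begin{equation}\label{e.small}
n_0+\dots+n_{d-1}\le\binom{t+d}{d-1}.
\end{equation}
Since $|U_n|\le|W|+\sum_p(|N_p|-|A_p|)$, we also have
\begin{equation}\label{e.weight}
w\le|W|+\sum_{p=1}^n\max(0,r-|A_p|)=|W|+n_0+\dots+n_d.
\end{equation}
It remains to bound $|W|+n_d$.

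We sort the vertices of $W\setminus D_n$ by the last cover containing them. Put
\[ Y_p=B_p\setminus(D_n\cup B_{p+1}\cup\dots\cup B_n). \]
The matching $\M_n$ has at most $|B_n|\le t$ edges, so
\begin{equation}\label{e.W}
|W|\le rt+\sum_{p=1}^n|Y_p|.
\end{equation}

If $Y_p\ne\emptyset$, then $Y_p\subseteq B_p\setminus D_p$, and we let $\F_p$ be the family of $|Y_p|+1\le t+1$ sets given by Lemma~\ref{l.exchange}. Each member has the form $E\setminus Y_p$ for an edge $E$ of $H[U_{p-1}]$. For $q>p$, the cover $B_q$ meets $E$ and misses $Y_p$, so it meets this member. If $Y_p=\emptyset$, let $\F_p=\{A_p\}$ when $|A_p|\le d$, and let $\F_p$ be empty otherwise.

These families satisfy the hypotheses of Lemma~\ref{l.block}. For every $p$ we have $|\F_p|\ge|Y_p|$, and $|\F_p|=|Y_p|+1$ whenever $|A_p|\le d$. Therefore
\[ \sum_{p=1}^n|Y_p|+n_d\le\sum_{p=1}^n|\F_p|\le\binom{t+s+d}{d}. \]
Combining this with \eqref{e.small}, \eqref{e.weight}, and \eqref{e.W} gives the stated bound.
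\end{proof}

We can now assemble the main theorem.

\begin{theorem} \label{t.main}
Let $d,t\ge 1$.
\begin{enumerate}[(i)]
\item $\lambda(d,t)+1\le\rho(d,t)\le (d+1)\binom{t+d+1}{d+1}$.
\item $\lambda(d,1)+1=\rho(d,1)=\eta(d+1,2)=\lfloor (d+3)^2/4\rfloor$.
\item For fixed $d\ge2$ and $t\to\infty$, each of $\lambda(d,t)$, $\rho(d,t)$, and $\eta(d+1,t+1)$ equals
\[ \frac{t^d}{d!}+O\big(t^{d-1/2}\big). \]
\end{enumerate}
\end{theorem}

\begin{proof}
The zero and unit ideals may be ignored. Part (i) follows from \eqref{e.hochster} and Propositions~\ref{p.tolerance}, \ref{p.reduction}, and~\ref{p.crude}.

For $t=1$, the lower bound of Proposition~\ref{p.lower} is $(j+1)(r-j+1)$. For $j=\lfloor r/2\rfloor$ this equals $\lfloor(r+2)^2/4\rfloor$. Part (ii) now follows from (i), Proposition~\ref{p.square}, and \eqref{e.eg}.

For (iii), apply Proposition~\ref{p.lower} with $j=d$, together with (i) and Propositions~\ref{p.reduction}, \ref{p.eta}, and~\ref{p.sharp}. They show that each of $\lambda(d,t)+1$, $\rho(d,t)$, and $\eta(d+1,t+1)$ lies between
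\[ \binom{t+d}{d}+t+d \qquad\text{and}\qquad \binom{t+s+d}{d}+\binom{t+d}{d-1}+(d+1)t. \]
Since $s=O(t^{1/2})$ and $d\ge2$, both expressions are $t^d/d!+O(t^{d-1/2})$.
\end{proof}

Kim and Lew used their bounds to prove colorful Helly theorems with tolerance. The same deduction gives the following.

\begin{corollary} \label{c.helly}
Let $\mathcal C_1,\dots,\mathcal C_m$ be nonempty finite families of convex sets in $\mathbb R^d$, where $m=\lambda(d,t)+1$. Suppose that for every choice of $C_1\in\mathcal C_1,\dots,C_m\in\mathcal C_m$, some point lies in all but at most $t$ of the $C_i$. Then, for some $i$, there is a point in all but at most $t$ members of $\mathcal C_i$. In particular, $\lfloor(d+3)^2/4\rfloor$ families suffice for $t=1$, and $(1+o(1))\,t^d/d!$ families suffice for fixed $d\ge2$.
\end{corollary}

\begin{proof}
The nerve $K$ of the disjoint union of the families is $d$-Leray, so $\T_t(K)$ is $(m-1)$-Leray. By the topological colorful Helly theorem \cite{KMcolor}, if the vertices of an $(m-1)$-Leray complex are partitioned into $m$ classes and every transversal is a face, then some class is a face. Apply this to $\T_t(K)$.
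\end{proof}

The exact form of Conjecture~\ref{c.kl} for $d,t\ge2$ remains open. For $t=1$, the exact value came from treating the copies of $I$ simultaneously in Lemma~\ref{l.retract}, and it would be interesting to find an analogue of that lemma for larger $t$.

\end{document}
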